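# The Size of Distinguishing Formulae for Threshold-Based Behavioural Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distinguishing formula explains why two states of a quantitative system are far apart. For threshold-based behavioural distances, such as Lévy-Prokhorov distance on Markov chains, Forster, Schröder, Wild, König and Nora extract such formulae with quartic dag size, in both a two-valued and a quantitative logic. We show that the optimal size on systems with $n$ states is $\Theta(n^3/\log n)$ in both logics. The upper bound is generic, and the lower bound holds already for labelled Markov chains. For finitely many modalities, our formulae are also exact: one formula per state expresses its distance to all states of the other system. For unlabelled Markov chains with $m\ge n$ transitions, we prove an upper bound of $O(nm)$ and an unconditional lower bound of $nm/n^{o(1)}$, at every threshold and every density. For fuzzy and metric transition systems, the optimal size is $\Theta(n^2)$.

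## 1 Introduction

Behavioural distances measure how well one quantitative system imitates another. A *threshold-based* distance [8] is the least $\varepsilon$ for which there is a simulation that errs by at most $\varepsilon$ in each step. The main example is the $\varepsilon$-distance of Markov chains [6], also called Lévy-Prokhorov behavioural distance [7]. Distances on fuzzy and metric transition systems fit the same coalgebraic pattern. A small distance is certified by a relation, and a large distance by a modal formula on which the two states disagree. The size of this formula is the length of the explanation that a verification tool has to give.

Forster et al. [8] provide two logics for this purpose, one two-valued and one quantitative. Their main theorems take a threshold $\varepsilon$ and two finite coalgebras, and produce for each pair of states at distance above $\varepsilon$ a distinguishing formula of quadratic modal rank and quartic dag size. This takes polynomial time if a one-step problem is polynomial-time solvable.

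In this paper, we determine how large such formulae need to be. Write $n$ for the number of states and $m\ge n$ for a bound on the number of transitions. Our results, each of which holds for both logics, are as follows.

1. We reduce the generic bound on dag size from $O(n^4)$ to $O(\min\{nm,\ n^3/\log n\})$, still in polynomial time (Theorem 4.3). For modalities that preserve joins or meets, the bound is $O(n^2)$.

2. Within the same bounds, and for finitely many modalities, we remove the dependence on $\varepsilon$. In the quantitative logic, we obtain for each state $x$ a formula whose value at every state $y$ of the other system is exactly $1-d(x,y)$ (Theorem 4.3).

3. The generic bounds are optimal. Modal rank $|X|\cdot|Y|$ may be needed on state sets $X,Y$ (Proposition 5.1), and labelled Markov chains require dag size $\Omega(n^3/\log n)$ (Theorem 5.3).

4. Unlabelled Markov chains require dag size
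$$nm\big/2^{O((\log n)^{3/4})}$$
for every $\varepsilon\in[0,1)$ and all $n\le m\le n^2$ (Theorem 6.1). For $\varepsilon>0$, this covers the symmetric distance as well. For $\varepsilon=0$, it is a lower bound for ordinary probabilistic simulation.

The last result takes most of the work. Symmetric distance $0$ is probabilistic bisimilarity, whose failure has witnesses of size $O(m\log n)$ [22]. Any positive tolerance thus raises the size from quasi-linear to essentially $nm$. This confirms the expectation in [8] that quasi-linear bounds do not survive in the quantitative setting.

**Related Work.** The closest work is [8], whose framework we adopt; our comparisons refer to its arXiv version. Its construction builds on one for metric transition systems [5]. For Markov chains, the distance itself can be computed in polynomial time [6, 7]. Distinguishing formulae for behavioural equivalence go back to Cleaveland [4]. Wißmann et al. [22] compute them in quasi-linear time, and we borrow their idea of refining a shared certificate by one conjunct at a time. Finding a smallest distinguishing formula is NP-hard [14]. Witnesses for Kantorovich-type distances, which are not threshold-based, are studied in [12, 17, 21]. We know of no earlier superquadratic lower bound on dag size for the distances considered here.

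Several tools come from elsewhere. Our greedy order of refutation resembles smallest-last ordering [15], and the logarithmic saving uses the table method of [2, 13]. Theorem 5.3 is a counting argument in the manner of Shannon [20], and coprime cycles are a standard device for forcing long witnesses. In Theorem 6.1, the charging of subformulae follows lower bounds for Boolean sums [16] and bottleneck counting [10]. Our staircases are the triangles used for monotone real circuits [9, 11]. The quadratic form underlying our matchings is in the tradition of Behrend's construction and of Ruzsa-Szemerédi graphs [1, 3, 18]; see [23] for a related use of such matchings in property testing.

## 2 Preliminaries

We recall the setting of [8]. Logarithms are binary, $[N]=\{1,\dots,N\}$, and $\oplus,\ominus$ are truncated addition and subtraction on $[0,1]$. We write $R[A]$ for the image of a set $A$ under a relation $R$.

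*Coalgebras and modalities.* Fix a set functor $F$ and a set $\Lambda$ of *modalities*, i.e. natural families of monotone maps $\lambda_X\colon 2^X\to[0,1]^{FX}$. We compare two finite coalgebras [19] $\xi\colon X\to FX$ and $\zeta\colon Y\to FY$, and put $n=|X|+|Y|$. For $x\in X$ and $A\subseteq X$, abbreviate $\lambda_x(A)=\lambda_X(A)(\xi(x))$, and likewise for $y\in Y$. The *dual* of $\lambda$ is given by $\overline\lambda_x(A)=1-\lambda_x(X\setminus A)$.

A *support* of $x$ is a set $X_0$ such that $\lambda_x(A)=\lambda_x(A\cap X_0)$ for all $\lambda$ and $A$. The set of successors of $x$ is an example. We let $m\ge n$ be a bound on the total size of some choice of supports for all states.

*Distances.* The *$\lambda$-gap* of $(A,B)\in2^X\times2^Y$ at $(x,y)$ is $\lambda_x(A)-\lambda_y(B)$. A relation $R\subseteq X\times Y$ is an *$\varepsilon$-simulation* if all gaps of all pairs $(A,R[A])$ at all $(x,y)\in R$ are at most $\varepsilon$. The distance $d(x,y)=d_\Lambda(x,y)$ is the least $\varepsilon\ge0$ such that some $\varepsilon$-simulation contains $(x,y)$. The minimum exists because there are only finitely many relations. Closing $\Lambda$ under duals yields the symmetric distance. We often use the following rule:

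$$\text{if } d>\varepsilon \text{ on } A\times(Y\setminus B) \text{ and } \lambda_x(A)-\lambda_y(B)>\varepsilon, \text{ then } d(x,y)>\varepsilon. \tag{1}$$

Indeed, an $\varepsilon$-simulation $R$ would satisfy $R[A]\subseteq B$, so it cannot contain $(x,y)$.

We call $\Lambda$ *polynomial-time solvable* if, given $\varepsilon,x,y$ and $S\subseteq X\times Y$, one can in polynomial time find $\lambda,A,B$ with $A\times(Y\setminus B)\subseteq S$ and gap above $\varepsilon$ at $(x,y)$, or report that none exist. We understand this to include evaluating $\lambda_x(A)$ and $\lambda_y(B)$, which is needed in order to write down formulae.

**Example 2.1.** The following instances are polynomial-time solvable [8].

1. In a *Markov chain*, each state carries a subdistribution, and $P_x(A)$ is the probability of moving from $x$ into $A$. At two states of equal total mass, $P$-gaps and $\overline P$-gaps coincide. A *labelled* Markov chain has a subdistribution and a modality $P_\alpha$ for each label $\alpha$. We take labels from $\mathbb N$, with finitely many enabled.
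2. In a *fuzzy transition system*, $\Diamond_x(A)$ is the largest degree of a transition from $x$ into $A$.
3. In a *metric transition system*, $(\Diamond_a)_x(A)$ is the largest value of $1-\operatorname{dist}(a,b)$ over transitions from $x$ into $A$, where $b$ is the label of the transition.

In the last two items, the maximum of the empty set is $0$.

*Logics.* Both logics have $\top,\bot$ and binary $\wedge,\vee$.

The *two-valued logic* adds $\lambda_q\varphi$ for $\lambda\in\Lambda$ and $q\in[0,1]$. Satisfaction up to $\varepsilon$ treats the Boolean operators as usual, and
$$x\models_\varepsilon\lambda_q\varphi\iff\lambda_x([\![\varphi]\!]_\varepsilon)\ge q-\varepsilon,$$
where $[\![\varphi]\!]_\varepsilon$ is the set of states satisfying $\varphi$ up to $\varepsilon$. A formula is *$\varepsilon$-distinguishing* for $(x,y)$ if $x\models_0\varphi$ and $y\not\models_\varepsilon\varphi$.

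The *quantitative logic* takes values in $[0,1]$ and reads $\wedge,\vee$ as minimum and maximum. It adds shifts $\varphi\oplus q$ and $\varphi\ominus q$, and the Sugeno modalities
$$[\![\mathsf S^\lambda\varphi]\!](x)=\sup_{\theta\in[0,1]}\min\{\theta,\ \lambda_x(\{z\mid[\![\varphi]\!](z)\ge\theta\})\}.$$
A formula is *$\varepsilon$-distinguishing* for $(x,y)$ if $[\![\varphi]\!](y)<[\![\varphi]\!](x)-\varepsilon$.

The *modal rank* of a formula is its nesting depth of modalities. The *dag size* of one or several formulae is the number of their distinct subformulae. A real constant counts as one symbol, and our lower bounds allow arbitrary constants. In our upper bounds, only $O(n^2)$ subformulae carry constants, all of the form $\lambda_x(A)$ or $1-\lambda_x(A)$.

## 3 Cuts and Separation

We first isolate the properties that the two logics have in common. Fix $\varepsilon\in[0,1]$.

**Definition 3.1.** A formula *separates* the pairs for which it is $\varepsilon$-distinguishing; we denote the set of these pairs by $\operatorname{sep}(\varphi)$. A two-valued formula $\varphi$ has the single *cut* $([\![\varphi]\!]_0\cap X,\ [\![\varphi]\!]_\varepsilon\cap Y)$. A quantitative formula has the cuts
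$$A_\theta=\{x\in X\mid[\![\varphi]\!](x)\ge\theta\},\qquad B_\theta=\{y\in Y\mid[\![\varphi]\!](y)\ge\theta-\varepsilon\}\qquad(\theta\in[0,1]).$$
A cut is *violating* at $(x,y)$ if its $\lambda$-gap there exceeds $\varepsilon$ for some $\lambda\in\Lambda$.

**Lemma 3.2.** *The following hold in both logics.*

1. *The cuts of $\varphi$ form a chain under componentwise inclusion, and $\operatorname{sep}(\varphi)$ is the union of the sets $A\times(Y\setminus B)$ over all its cuts $(A,B)$.*
2. *The formulae $\top,\bot$ separate nothing. A pair separated by a conjunction, disjunction or shift is separated by an immediate subformula.*
3. *If a modal formula $\lambda_q\psi$ or $\mathsf S^\lambda\psi$ separates $(x,y)$, then $\psi$ has a cut that is violating at $(x,y)$.*
4. *No formula separates a pair that lies in an $\varepsilon$-simulation $R$. Hence $R[A]\subseteq B$ for every cut $(A,B)$.*

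*Proof.* Claim 1 is immediate. So are Claims 2 and 3 in the two-valued logic. In the quantitative logic, Claim 2 holds because $\min$, $\max$ and shifts are monotone and non-expansive.

For Claim 3, put $a=[\![\mathsf S^\lambda\psi]\!](y)$, and pick $\theta$ with $\min\{\theta,\lambda_x(A_\theta)\}>a+\varepsilon$. We have $a\ge\min\{\theta-\varepsilon,\lambda_y(B_\theta)\}$ and $\theta-\varepsilon>a$. Thus $\lambda_y(B_\theta)\le a<\lambda_x(A_\theta)-\varepsilon$.

Claim 4 follows by induction on formulae. In the modal case, the cuts of the argument satisfy $R[A]\subseteq B$, so they are not violating at any pair in $R$. ∎

In particular, whenever $\varphi$ separates $(x,y)$, some subformula of smaller modal rank has a cut that is violating at $(x,y)$.

## 4 Exact Distinguishing Formulae

The construction in [8] builds a fresh disjunction of conjunctions for each pair of states. We instead list the pairs one at a time and maintain running conjunctions and disjunctions.

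**Definition 4.1.** A *refutation* is a list of steps $(x_t,y_t,\lambda^t,A_t,B_t)$, for $t=1,\dots,T$, with distinct pairs $(x_t,y_t)$, such that
$$A_t\times(Y\setminus B_t)\subseteq S_{t-1}:=\{(x_s,y_s)\mid s<t\},\qquad g_t:=\lambda^t_{x_t}(A_t)-\lambda^t_{y_t}(B_t)>0.$$
The *level* of step $t$ is $e_t=\min_{s\le t}g_s$. We put $e_0=1$.

We call a two-valued formula *true* at $x$ if $x\models_0\varphi$, and *$e$-false* at $y$ if $y\not\models_\varepsilon\varphi$ for all $\varepsilon<e$. For a quantitative formula, these terms mean $[\![\varphi]\!](x)=1$ and $[\![\varphi]\!](y)\le1-e$. In either logic:

- A conjunction is true if all its conjuncts are, and $e$-false if one is. The dual statement holds for disjunctions.
- An $e$-false formula is $e'$-false for all $e'\le e$.
- A formula that is true at $x$ and $e$-false at $y$ is $\varepsilon$-distinguishing for $(x,y)$ whenever $\varepsilon<e$.

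**Algorithm 1 (Formulae from a refutation).** Initialize $\chi_x=\top$ for $x\in X$ and $\rho_y=\bot$ for $y\in Y$. For $t=1,\dots,T$, proceed as follows.

1. Let $\psi_t$ be either $\bigvee_{x\in A_t}\chi_x$ or $\bigwedge_{y\notin B_t}\rho_y$.
2. Put $\lambda=\lambda^t$ and $q=\lambda_{x_t}(A_t)$. Depending on the logic, let
$$\varphi_t=\lambda_q\psi_t\qquad\text{or}\qquad\varphi_t=\big(\mathsf S^\lambda(\psi_t\ominus(1-q))\big)\oplus(1-q).$$
3. Replace $\chi_{x_t}$ with $\chi_{x_t}\wedge\varphi_t$, and $\rho_{y_t}$ with $\rho_{y_t}\vee\varphi_t$.

**Lemma 4.2.** *For every $t$, the formula $\varphi_t$ is true at $x_t$, is $e_t$-false at $y_t$, and has modal rank at most $t$.*

*Proof.* The rank bound is clear; for the rest, we use induction on $t$. Before step $t$, each $\chi_x$ is true at $x$, and it is $e_t$-false at all $y$ with $(x,y)\in S_{t-1}$. Likewise, each $\rho_y$ is $e_t$-false at $y$, and it is true at all $x$ with $(x,y)\in S_{t-1}$. Hence both choices of $\psi_t$ are true on $A_t$ and $e_t$-false on $Y\setminus B_t$.

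In the two-valued logic, this gives $x_t\models_0\lambda_q\psi_t$. For $\varepsilon<e_t$, it also gives
$$\lambda_{y_t}([\![\psi_t]\!]_\varepsilon)\le\lambda_{y_t}(B_t)=q-g_t<q-\varepsilon.$$

In the quantitative logic, note that $e_t\le g_t\le q$. The formula $\psi'=\psi_t\ominus(1-q)$ has value $q$ on $A_t$, and value at most $q-e_t$ on $Y\setminus B_t$. Thus $[\![\mathsf S^\lambda\psi']\!](x_t)\ge q$. For $\theta>q-e_t$, the states of $Y$ with $[\![\psi']\!]\ge\theta$ lie in $B_t$, and $\lambda_{y_t}(B_t)\le q-e_t$. Thus $[\![\mathsf S^\lambda\psi']\!](y_t)\le q-e_t$. Shifting by $1-q$ proves the claim. ∎

We say that $\lambda$ *preserves joins* if it maps binary unions to maxima, and that it *preserves meets* if it maps binary intersections to minima.

**Theorem 4.3 (Extraction of distinguishing formulae).** *The following hold in both logics.*

1. *For every $\varepsilon$, there are formulae $\chi_x$, for $x\in X$, such that $\chi_x$ is $\varepsilon$-distinguishing for $(x,y)$ whenever $d(x,y)>\varepsilon$.*
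2. *Suppose that the modalities take only finitely many values on the two coalgebras, e.g. that $\Lambda$ is finite. Then the $\chi_x$ can be chosen independently of $\varepsilon$, such that $\chi_x$ is true at $x$ and, for all $y$ and $\varepsilon$,*
$$y\models_\varepsilon\chi_x\iff d(x,y)\le\varepsilon,\qquad\text{respectively}\qquad[\![\chi_x]\!](y)=1-d(x,y).$$

*In both cases, the formulae have modal rank at most $|X|\cdot|Y|$ and joint dag size*
$$O\big(\min\{nm,\ n^3/\log n\}\big).$$
*The size is $O(n^2)$ if each modality preserves joins or preserves meets.*

*If $\Lambda$ is polynomial-time solvable, then the formulae in Claim 1 are computable in polynomial time. So are those in Claim 2, provided that the values of the modalities are rationals of polynomially bounded bit length.*

*Proof.* We apply Algorithm 1 to suitable refutations.

*Claim 1.* Append steps of gap above $\varepsilon$ for as long as possible, and let $R$ be the set of unlisted pairs at the end. For every $A$, the set $A\times(Y\setminus R[A])$ consists of listed pairs. Since no further step is possible, $R$ is an $\varepsilon$-simulation. So every pair of distance above $\varepsilon$ is listed, at a level above $\varepsilon$, and Lemma 4.2 applies.

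*Claim 2.* Always append a step whose gap is maximal among all possible steps at all unlisted pairs. Stop when no step is possible. As above, the complement of $S_{s-1}$ is then a $g_s$-simulation. It contains $(x_t,y_t)$ for all $t\ge s$, so $d(x_t,y_t)\le e_t$. The pairs that are never listed form a $0$-simulation.

By Lemma 4.2, $\chi_x$ is therefore true at $x$, and $d(x,y)$-false at every $y$. Conversely, by Lemma 3.2.4, $\chi_x$ is not $\varepsilon$-distinguishing for $(x,y)$ when $\varepsilon\ge d(x,y)$. Together, these facts give the displayed statements.

*Rank and size.* There are at most $|X|\cdot|Y|$ steps, which gives the rank bound. Each step creates $O(1)$ subformulae in addition to those of $\psi_t$.

We may greedily shrink $A_t$ and enlarge $B_t$ as long as $\lambda^t_{x_t}(A_t)$ and $\lambda^t_{y_t}(B_t)$ do not change. The result is again a refutation, with the same gaps. Now $A_t$ lies in every support of $x_t$, so $\sum_t|A_t|\le|Y|\,m$. The first choice of $\psi_t$ thus gives size $O(nm)$. If $\lambda^t$ preserves joins, then $|A_t|\le1$, and if it preserves meets, then $|Y\setminus B_t|\le1$. In these cases, one of the two choices of $\psi_t$ has constant cost.

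For the remaining bound, split $X$ into blocks of at most $\lceil\frac12\log n\rceil$ states, with $O(n/\log n)$ blocks in total. For every subset of every block, maintain the disjunction of the current formulae $\chi_x$. A step changes only one $\chi_x$, so only one block needs updating, at the cost of $O(\sqrt n)$ new subformulae. Moreover, $\bigvee_{x\in A_t}\chi_x$ can be formed from one stored disjunction per block. Each step thus costs $O(n/\log n)$.

*Time.* Claim 1 needs $O(n^4)$ calls to the solver, and everything else is polynomial. For Claim 2, suppose that all values have denominators at most $2^p$. Then distinct gaps differ by at least $2^{-4p}$. Bisection on $\varepsilon$ therefore finds a step of maximal gap at a given pair with $O(p)$ calls. ∎

**Example 4.4.** On finite Markov chains with rational probabilities, we obtain in polynomial time formulae of size $O(nm)$ that attain the one-sided or two-sided Lévy-Prokhorov distance exactly. The modalities of fuzzy and metric transition systems preserve joins, and their duals preserve meets. For these systems, size $O(n^2)$ suffices.

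## 5 Optimality of the Generic Bounds

In this section, $0<\varepsilon<1$. We exhibit states that are far apart in the one-sided distance, and bound formulae that may also use duals. This covers the one-sided and the two-sided case at once.

**Proposition 5.1 (Modal rank).** *For every $k\ge1$, there are Markov chains with $|X|=k$ and $|Y|=k+1$, and states with $d_{\{P\}}(x,y)>\varepsilon$, such that every $\varepsilon$-distinguishing formula over $\{P,\overline P\}$ has modal rank at least $|X|\cdot|Y|$.*

*Proof.* Let $X=\mathbb Z_k$, $Y=\mathbb Z_{k+1}$ and $\delta=\min\{\varepsilon,(1-\varepsilon)/2\}$. Each state $z$ has the single successor $z+1$. The transition probability is $1$ at $0\in X$, is $1-\delta-\varepsilon$ at $0\in Y$, and is $1-\delta$ elsewhere.

The pair $(0,0)$ has distance above $\varepsilon$. Since $1-\delta>\varepsilon$, rule (1) propagates this backwards to all pairs.

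At any pair $(x,y)\ne(0,0)$, the two probabilities differ by at most $\varepsilon$. A cut $(A,B)$ that is violating at such a pair must therefore have $x+1\in A$ and $y+1\notin B$. So a formula separating $(x,y)$ has a subformula of smaller rank separating $(x+1,y+1)$. From $(1,1)$, it takes $k(k+1)-1$ steps to reach $(0,0)$, and separating $(0,0)$ needs rank at least $1$. ∎

The same proof works if the probabilities are read as fuzzy degrees, or as labels in the metric space $[0,1]$. Since dag size is at least modal rank, we obtain:

**Corollary 5.2.** *For fuzzy transition systems, and for metric transition systems with labels in $[0,1]$, the worst-case dag size of $\varepsilon$-distinguishing formulae is $\Theta(n^2)$.*

**Theorem 5.3 (Dag size).** *Fix $\varepsilon\in(0,1)$. There are labelled Markov chains with at most $n$ states, and states at one-sided distance above $\varepsilon$, for which every $\varepsilon$-distinguishing formula has dag size $\Omega(n^3/\log n)$. This holds in both logics, even with dual modalities.*

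*Proof.* Put $N=\lfloor(n-2)/6\rfloor\ge2$ and $\gamma=\min\{1,\varepsilon N/(N-1)\}$. Then $\gamma(N-1)/N\le\varepsilon<\gamma\le2\varepsilon$. We use $N^2$ labels, which we identify with the pairs in $[N]^2$.

Both chains contain *atoms* $c_1,\dots,c_{2N}$. The atom $c_k$ loops with probability $1$ under the $k$-th label and has no other transitions. For each $(i,j)\in[N]^2$, choose a set $D_{ij}$ of $N$ atoms. Add states $x_1,\dots,x_N,x_*$ to $X$ and $y_1,\dots,y_N,y_*$ to $Y$, with the following transitions.

- Under label $(i,j)$, the state $x_i$ spreads mass $\gamma$ uniformly over $D_{ij}$, and $y_j$ spreads mass $\gamma$ uniformly over the other atoms. All other $x_{i'}$ and $y_{j'}$ spread mass $\gamma$ uniformly over all atoms.
- Under the first label, $x_*$ spreads mass $\gamma$ uniformly over the $x_i$, and $y_*$ does so over the $y_j$.

Distinct atoms have distance $1$. Rule (1) then yields $d(x_i,y_j)>\varepsilon$ for all $i,j$, and hence $d(x_*,y_*)>\varepsilon$.

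Let $\varphi$ separate $(x_*,y_*)$. A cut that is violating there must have all $x_i$ in $A$ and no $y_j$ in $B$. So some subformula separates all pairs $(x_i,y_j)$. Hence, for each $(i,j)$, some subformula $\psi_{ij}$ has a cut $(A,B)$ that is violating at $(x_i,y_j)$.

By Lemma 3.2.4, every atom in $A$ lies in $B$. Under labels other than $(i,j)$, the gap is therefore at most $\gamma/2\le\varepsilon$. Under label $(i,j)$, a gap above $\varepsilon$ forces $D_{ij}\subseteq A$ and forces all atoms of $B$ to lie in $D_{ij}$. So both $A$ and $B$ contain exactly the atoms in $D_{ij}$.

Suppose that every family $(D_{ij})$ admits such a formula $\varphi$ of dag size at most $s$, where $s\le N^3$. We describe the family by the dag of $\varphi$ together with pointers to the $\psi_{ij}$. The semantics of a formula on the atoms does not depend on the family, and all unused labels behave alike. The constants are recorded as follows.

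- In the two-valued logic, $D_{ij}$ is the set of atoms in $[\![\psi_{ij}]\!]_0$. The modalities take only the values $0$ and $1$ on atoms, so it suffices to record which thresholds are $0$.
- In the quantitative logic, the values of $\psi_{ij}$ on $D_{ij}$ exceed its values on the other atoms by more than $\varepsilon$. At an atom, each Sugeno modality acts as the identity or as a constant. Rounding all shifts down to multiples of $\varepsilon/(2s)$ therefore changes each value by at most $\varepsilon/2$. After rounding, $D_{ij}$ still consists of the $N$ atoms of largest value.

The description has $O((s+N^2)\log N)$ bits and determines the family. There are $\binom{2N}{N}^{N^2}\ge2^{N^3}$ families, so $s=\Omega(N^3/\log N)$. ∎

## 6 Unlabelled Markov Chains

The preceding proof stores $N^3$ bits in a system with $N^2$ labels. The chains in this section have no labels, and for fixed rational $\varepsilon$ they can be written down with $O(m\log n)$ bits. Here we bound the sharing of subformulae directly.

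**Theorem 6.1 (Lower bound for Markov chains).** *There is a constant $C$ with the following property. Let $\varepsilon\in[0,1)$, let $n$ be sufficiently large, and let $n\le m\le n^2$. Then there are two Markov chains, with at most $n$ states and $m$ transitions in total, and states with $d_{\{P\}}(x_*,y_*)>\varepsilon$, such that every $\varepsilon$-distinguishing formula for $(x_*,y_*)$, in either logic, has dag size at least*
$$nm\big/2^{C(\log n)^{3/4}}.$$
*If $\varepsilon>0$, this holds even for formulae over $\{P,\overline P\}$.*

The proof has three parts. We construct a relation containing $N^2$ large matchings, such that no formula can separate many pairs in many of the matchings. We then make each matching part of the unique solution of an optimization problem. Finally, we build chains in which a distinguishing formula has to exhibit all these solutions.

### A family of matchings

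Fix integers $\ell\ge2$, $1\le r\le\ell$ and $N\le2^{\ell^4}$. Put
$$G=\{0,\dots,2^\ell-1\}^\ell,\qquad W=G^\ell,\qquad H=\{0,\dots,3\ell4^\ell\},$$
$$U_0=\{0,\dots,2^{\ell+1}-1\}^\ell\times H,\qquad V_0=G\times H.$$
Define the *slack* $\sigma\colon U_0\times V_0\to\mathbb Z$ by $\sigma((z,h),(z',h'))=h+h'-2\langle z,z'\rangle$. For $w,t\in G$, put
$$p(w,t)=(w+t,\ \|w\|^2)\in U_0,\qquad q(w,t)=(w,\ \|w\|^2+2\langle t,w\rangle)\in V_0.$$
Expanding the definitions gives
$$\sigma(p(w,t),q(w',t'))=\|w-w'\|^2+2\langle t'-t,w'\rangle. \tag{2}$$

Let $U_1=U_0^\ell$ and $V_1=V_0^\ell$. Both sets have at most $\Delta:=2^{\ell^3+5\ell^2}$ elements. Let $S_1\subseteq U_1\times V_1$ consist of the pairs whose sequence of $\ell$ slacks is zero or has a positive first non-zero entry. For $w,t\in W$, define $p(w,t)\in U_1$ and $q(w,t)\in V_1$ componentwise. The *address* of an element of $V_1$ is the sequence of its $G$-components, so $q(w,t)$ has address $w$.

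A *decoration* is a map $\tau$ from sequences over $G$ of length less than $\ell$ to $G$. For $w\in W$, put
$$\tau[w]=(\tau(),\ \tau(w_1),\ \dots,\ \tau(w_1,\dots,w_{\ell-1}))\in W,$$
$$p_\tau(w)=p(w,\tau[w]),\qquad q_\tau(w)=q(w,\tau[w]).$$
By (2), all slacks of $(p_\tau(w),q_\tau(w'))$ vanish if $w=w'$. Otherwise they vanish before the first position where $w$ and $w'$ differ, and the slack at that position is positive. Hence $p_\tau$ and $q_\tau$ are injective, and $p_\tau[W]\times q_\tau[W]\subseteq S_1$. Let $M_\tau=\{(p_\tau(w),q_\tau(w))\mid w\in W\}$.

Now put $U=U_1^r$ and $V=V_1^r$. Let $S\subseteq U\times V$ consist of the pairs that lie in $S_1$ in every component. Write $\boxplus$ for coordinatewise addition modulo $2^\ell$. Given decorations $\alpha_1,\dots,\alpha_N$ and $\beta_1,\dots,\beta_N$, put $\tau_{ij}=\alpha_i\boxplus\beta_j$ and
$$A_{ij}=p_{\tau_{ij}}[W]^r,\qquad C_{ij}=q_{\tau_{ij}}[W]^r,\qquad M_{ij}=M_{\tau_{ij}}^r.$$
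Then $M_{ij}\subseteq A_{ij}\times C_{ij}\subseteq S$, and $M_{ij}$ is a matching with $2^{r\ell^3}$ pairs.

A *staircase* is a union of rectangles $A_\theta\times C_\theta$ in which $A_\theta$ decreases and $C_\theta$ increases with $\theta$. By Lemma 3.2.1, every set $\operatorname{sep}(\varphi)$ is a staircase.

**Lemma 6.2.** *There is an absolute integer constant $\kappa\ge1$ for which the following holds with $s=2^{\kappa\ell^3}$. The $\alpha_i$ and $\beta_j$ can be chosen so that every staircase $T\subseteq S$ satisfies $|T\cap M_{ij}|>s$ for at most $s$ pairs $(i,j)$.*

The proof is in the appendix. We fix such decorations from now on.

### Selecting a matching by weights

Extend $U$ to a set $U^+$ by adding *selectors* $e(w,z,t)$ for all $w,z,t\in W$. Extend $V$ to a set $V^+$ by adding *guards* $g_p$ for $p\in U_1$ and *blockers* $f_1,\dots,f_N$. Exactly the following pairs in $U^+\times V^+$ are in *conflict*:

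- the pairs in $(U\times V)\setminus S$;
- $e(w,z,t)$ and $f_j$, if $t\ne z\boxplus\beta_j[w]$;
- $e(w,z,t)$ and $g_p$, if $p=p(w,t)$;
- $e(w,z,t)$ and a tuple in $V$, if the tuple has a component with address $w$ that differs from $q(w,t)$;
- a tuple in $U$ and $g_p$, if $p$ is a component of the tuple.

Put $\Omega=|U^+|+|V^+|+1$. Define weight functions $u_i$ on $U^+$ and $v_j$ on $V^+$ by the following table, with all other weights $0$. We extend them additively to sets.

| Function | Points | Weight |
|---|---|---|
| $v_j$ | $f_j$ | $\Omega^3$ |
| $u_i$ | $e(w,\alpha_i[w],t)$, for all $w,t$ | $\Omega^2$ |
| $v_j$ | all guards | $\Omega$ |
| $u_i$ and $v_j$ | all points of $U$ and of $V$, respectively | $1$ |

**Lemma 6.3.** *The maximum $\omega$ of $u_i(A)+v_j(C)$ over conflict-free rectangles $A\times C\subseteq U^+\times V^+$ does not depend on $(i,j)$. Every maximizer satisfies $A\supseteq A_{ij}$ and $C\supseteq C_{ij}$. Moreover, $\omega>v_j(V^+)$.*

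*Proof.* We ignore points of weight $0$. Each point outweighs all lighter points together, so we can optimize one row of the table at a time.

First, $f_j$ is chosen. The weighted selectors compatible with it are the $|W|$ points $e(w,\alpha_i[w],\tau_{ij}[w])$, and all of them are chosen. The guards compatible with these are the $|U_1|-|W|$ points $g_p$ with $p\notin p_{\tau_{ij}}[W]$, and all of them are chosen. The points of $U$ and $V$ compatible with all choices so far are those of $A_{ij}$ and $C_{ij}$. They have no conflicts with each other, so all of them are chosen. Thus
$$\omega=\Omega^3+|W|\,\Omega^2+(|U_1|-|W|)\,\Omega+2|W|^r.$$
The choice $(A,C)=(\emptyset,V^+)$ is conflict-free and is not a maximizer, which gives the last claim. ∎

### The chains

Take $\Lambda=\{P,\overline P\}$ if $\varepsilon>0$, and $\Lambda=\{P\}$ if $\varepsilon=0$. Formulae and cuts refer to this $\Lambda$. We call a pair *far* if its distance $d_{\{P\}}$ exceeds $\varepsilon$. Identify $U^+$ with $[K]$, where $K=|U^+|$.

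Both chains contain a *clock* $c_0,\dots,c_{2K}$. The state $c_0$ has no transitions, and $c_k$ moves to $c_{k-1}$ with probability $1$. There is one state $o$ that loops with probability $1$; it belongs to $X$ if $\varepsilon>0$, and to $Y$ if $\varepsilon=0$.

Put $\pi=(1+\varepsilon)/2>\varepsilon$. For $k\in[K]$, add states $a_k\in X$ and $b_k\in Y$ with successor distributions
$$a_k\colon\ (1-\pi)\,c_k+\pi\,c_{2K+1-k},\qquad b_k\colon\ \pi\,c_k+(1-\pi)\,c_{2K+1-k}.$$

The identity on the clock, together with the pairs $(a_k,b_k)$, is an $\varepsilon$-simulation for $\Lambda$. By Lemma 3.2.4, every cut $(A,B)$ therefore satisfies
$$c_0\in A\Rightarrow c_0\in B,\qquad a_k\in A\Rightarrow b_k\in B. \tag{3}$$

On the other hand, $(a_k,b_l)$ is far whenever $k\ne l$. To see this, note that $(c_h,c_{h'})$ is far for $h>h'$, by induction using (1). Now apply (1) to
$$A=\{c_h\mid h\ge h_0\},\qquad B=Y\setminus\{c_h\mid h<h_0\},$$
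with $h_0=k$ if $k>l$, and $h_0=2K+1-k$ if $k<l$. In both cases the gap is $\pi$.

The remaining states are added in *layers*. A layer has an *offset* $\delta\in\mathbb N$. Each of its states $x\in X$ has a weight function $u$ on earlier states of $X$, and each of its states $y\in Y$ has a weight function $v$ on earlier states of $Y$. Weights are natural numbers and vanish on $c_0$ and $o$. The transitions are as follows.

- For $\varepsilon>0$, the state $x$ has distribution $\eta u+(\varepsilon-\eta\delta)\,o$, and $y$ has distribution $\eta v$. Both send all remaining mass to $c_0$. Here $\eta>0$ is chosen so that $\eta\delta$, $\eta u(X)$ and $\eta v(Y)$ are always below $\min\{\varepsilon,1-\varepsilon\}$.
- For $\varepsilon=0$, the state $x$ has subdistribution $\eta u$, and $y$ has subdistribution $\eta v+\eta\delta\,o$. Here $\eta>0$ is small enough that all total masses are at most $1$.

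**Lemma 6.4.** *Let $x,y$ belong to the same layer, with weights $u,v$ and offset $\delta$.*

1. *Every cut $(A,B)$ that is violating at $(x,y)$ satisfies $u(A)-v(B)>\delta$.*
2. *Let $A\subseteq X$ and $C\subseteq Y$ avoid $c_0$ and $o$. If all pairs in $A\times C$ are far and $u(A)-v(Y\setminus C)>\delta$, then $(x,y)$ is far.*

*Proof.* First let $\varepsilon>0$. Both states have total mass $1$, so it suffices to consider $P$-gaps.

If $c_0\in B$, then the gap of $(A,B)$ is at most $\eta v(Y)<\varepsilon$. Otherwise $c_0\notin A$ by (3), and the gap is at most $\varepsilon+\eta(u(A)-v(B)-\delta)$. This proves Claim 1.

For Claim 2, note that $Y$ is acyclic, so $(o,y')$ is far for all $y'\in Y$ by induction using (1). Also, $(x',c_0)$ is far for all $x'\ne c_0$, because $x'$ has total mass $1$. We may thus apply (1) to $A\cup\{o\}$ and $Y\setminus(C\cup\{c_0\})$. The gap is $\varepsilon+\eta(u(A)-v(Y\setminus C)-\delta)>\varepsilon$.

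Now let $\varepsilon=0$. Then $X\times\{o\}$ is a $0$-simulation. A violating cut has $A\ne\emptyset$, and hence $o\in B$. Its gap is therefore $\eta(u(A)-v(B)-\delta)$, which proves Claim 1. Claim 2 follows from (1), applied to $A$ and $Y\setminus C$. ∎

We use three layers.

1. The first has states $U^+\subseteq X$ and $V^+\subseteq Y$, and offset $0$. The state $k\in U^+$ puts weight $2$ on $a_k$. For each $k$, the state $y\in V^+$ puts weight $2$ on $b_k$ if $k$ and $y$ are in conflict, and weight $1$ otherwise.
2. The second has states $x_i$ and $y_j$ for $i,j\in[N]$, with weights $u_i$ and $v_j$. Its offset is $\omega-v_j(V^+)-1$, which is non-negative and independent of $j$.
3. The third has states $x_*$ and $y_*$, which put weight $1$ on each $x_i$ and each $y_j$, respectively. Its offset is $N-1$.

**Proposition 6.5.** *The pair $(x_*,y_*)$ is far. If $r>\kappa$, then every formula separating it has dag size at least $N^2\,2^{r\ell^3}/(2s^2)$.*

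*Proof.* We apply Lemma 6.4.2 three times. Every pair $(k,y)\in U^+\times V^+$ that is not in conflict is far: take $A=\{a_k\}$ and $C=\{b_l\mid l\ne k\}$. Every pair $(x_i,y_j)$ is far: take a maximizer from Lemma 6.3. Finally, $(x_*,y_*)$ is far: take all $x_i$ and all $y_j$.

*The first layer.* Let $(A,B)$ be a cut that is violating at $(k,y)\in U^+\times V^+$. By Lemma 6.4.1, $a_k\in A$ and $B$ has weight at most $1$. By (3), $b_k\in B$. So $k$ and $y$ are not in conflict, and $b_k$ is the only state $b_l$ in $B$. This has two consequences.

- (a) No formula separates a pair that is in conflict.
- (b) All pairs in $U^+\times V^+$ separated by a given modal formula have the same first component. Indeed, the cuts of its argument form a chain, so they can single out only one $b_k$.

*The upper layers.* Let $\varphi$ separate $(x_*,y_*)$. By Lemma 6.4.1, a cut that is violating there has all $x_i$ in $A$ and no $y_j$ in $B$. So some subformula of $\varphi$ separates all pairs $(x_i,y_j)$. Hence, for each $(i,j)$, some subformula $\psi_{ij}$ has a cut $(A,B)$ that is violating at $(x_i,y_j)$.

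The rectangle $(A\cap U^+)\times(V^+\setminus B)$ is separated by $\psi_{ij}$, so it is conflict-free by (a). By Lemma 6.4.1, its weight exceeds $\omega-1$. It is thus a maximizer in Lemma 6.3, and we obtain
$$M_{ij}\subseteq\operatorname{sep}(\psi_{ij}).$$

*Counting subformulae.* Call a subformula $\psi$ of $\varphi$ *heavy* for $(i,j)$ if it separates more than $s$ pairs of $M_{ij}$. By (a), $\operatorname{sep}(\psi)\cap(U\times V)$ is a staircase contained in $S$. By Lemma 6.2, each subformula is therefore heavy for at most $s$ pairs $(i,j)$.

Now fix $(i,j)$. Since $r>\kappa$, the formula $\psi_{ij}$ is heavy. The formulae $\top,\bot$ are not heavy. Neither are modal formulae, by (b) and because $M_{ij}$ is a matching.

Given a pair in $M_{ij}$, start at $\psi_{ij}$ and use Lemma 3.2.2 to descend through immediate subformulae separating that pair. Stop at the first one that is not heavy. This shows that $M_{ij}$ is covered by the non-heavy immediate subformulae of heavy subformulae. Each heavy subformula has at most two of these, and each of them separates at most $s$ pairs of $M_{ij}$. So at least $|M_{ij}|/(2s)$ subformulae are heavy for $(i,j)$. Summing over $(i,j)$ and dividing by $s$ gives the bound. ∎

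*Proof of Theorem 6.1.* Put $\Gamma=2^{(r+6)\ell^3}$. We have $|U^+|\le\Delta^r+|W|^3\le\Gamma$ and $|V^+|\le2\Delta^r+N\le\Gamma+N$. The chains thus have at most $8\Gamma+3N+5$ states in total. The states $x_*,y_*$ have at most $N+2$ successors, and all other states have at most $\Gamma+2$. If $\Gamma\le N$, there are therefore at most $16N$ states and $32N\Gamma$ transitions.

Given $n$ and $m$, choose
$$\ell=\lceil(\log n)^{1/4}\rceil,\qquad r=\max\Big\{\kappa+1,\ \Big\lfloor\frac{\log(m/n)}{\ell^3}\Big\rfloor-7\Big\},\qquad N=\Big\lfloor\frac{\min\{n,\ m/\Gamma\}}{32}\Big\rfloor.$$
For large $n$, we have $r\le\ell$ and $N\le2^{\ell^4}$. Also, $2^{r\ell^3}\ge(m/n)\,2^{-8\ell^3}$. There are two cases.

- If $r>\kappa+1$, then $\Gamma\le(m/n)\,2^{-\ell^3}$, so $N=\lfloor n/32\rfloor\ge\Gamma$.
- If $r=\kappa+1$, then $\Gamma=2^{O(\ell^3)}=n^{o(1)}$, so $N\ge\lfloor n/(32\Gamma)\rfloor\ge\Gamma$.

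In both cases, the chains have at most $n$ states and $m$ transitions, and $N\ge n\,2^{-O(\ell^3)}$. Proposition 6.5 gives dag size at least $nm\,2^{-O(\ell^3)}$, and $\ell^3=O((\log n)^{3/4})$. ∎

Together with Theorem 4.3, this yields:

**Corollary 6.6.** *On Markov chains with $n$ states and $m$ transitions, where $n\le m\le n^2$, the worst-case dag size of $\varepsilon$-distinguishing formulae is $(nm)^{1-o(1)}$ in both logics. This holds for one-sided Lévy-Prokhorov distance at every $\varepsilon\in[0,1)$, and for the two-sided distance at every $\varepsilon\in(0,1)$.*

## 7 Conclusion

For threshold-based behavioural distances, the worst-case dag size of distinguishing formulae is $\Theta(n^3/\log n)$, and the worst-case modal rank is $\Theta(n^2)$. These bounds are the same in the two-valued and the quantitative logic. For finitely many modalities, they do not increase if one asks for formulae that express all distances exactly. The size drops to $\Theta(n^2)$ on fuzzy and metric transition systems, while on unlabelled Markov chains it is $nm$ up to a subpolynomial factor.

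We have not determined that factor. In particular, it remains open whether dense Markov chains with a bounded number of labels require size $\Omega(n^3/\log n)$, since Theorem 5.3 uses quadratically many labels. We have also made no attempt to match the size bounds by the running time of the extraction algorithm.

## A Omitted Proof

### Proof of Lemma 6.2

We use the following Chernoff bound: if $\Sigma$ is a sum of independent $[0,1]$-valued random variables and $a\ge6\,\mathbb E\Sigma$, then $\Pr[\Sigma\ge a]\le2^{-a}$. It follows from Markov's inequality, since $\mathbb E\,4^\Sigma\le e^{3\mathbb E\Sigma}\le2^a$.

*Step 1: one position.* Let $Z\subseteq G\times G$ satisfy $\sigma(p(w,t),q(w',t'))\ge0$ for all $(w,t),(w',t')\in Z$. We claim that $|Z|\le3^\ell|G|$.

Adding (2) to its version with the two elements swapped gives
$$\|w-w'\|^2+\langle t'-t,\ w'-w\rangle\ge0.$$
If $2w+t=2w'+t'$, then the left-hand side equals $-\|w-w'\|^2$, so $w=w'$ and $t=t'$. Thus $(w,t)\mapsto2w+t$ is injective on $Z$. This map takes at most $(3\cdot2^\ell)^\ell=3^\ell|G|$ values.

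*Step 2: one rectangle and a random decoration.* Put $\theta_k=3\ell^4|G|\,(6\cdot3^\ell)^k$. Let $Q\subseteq S_1$ be a rectangle, and let $\tau$ be a uniformly random decoration. We claim that
$$\Pr\big[\,|Q\cap M_\tau|>\theta_\ell\,\big]\le\ell\,2^{-3\ell^4}. \tag{4}$$

Call a sequence $(w_1,t_1),\dots,(w_k,t_k)$ *live* if some $(p,q)\in Q$ has $p_h=p(w_h,t_h)$ and $q_h=q(w_h,t_h)$ for all $h\le k$. Prefixes of live sequences are live.

Consider two live one-step extensions of a sequence of length $k<\ell$, witnessed by $(p,q)$ and $(p',q')$. Since $Q$ is a rectangle, $(p,q')\in Q\subseteq S_1$. The first $k$ slacks of this pair vanish by (2), so the next one is non-negative. By Step 1, the sequence therefore has at most $3^\ell|G|$ live one-step extensions.

Let $Z_k$ be the number of $w\in G^k$ for which the sequence with $t_h=\tau(w_1,\dots,w_{h-1})$ is live. Then $Z_0\le1\le\theta_0$ and $Z_\ell=|Q\cap M_\tau|$.

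Condition on the values of $\tau$ on sequences of length less than $k$. These determine the $w$ counted by $Z_k$. Each such $w$ contributes to $Z_{k+1}$ the number of $w'\in G$ for which $(w',\tau(w))$ is a live extension. The contributions are independent, lie in $[0,|G|]$, and have mean at most $3^\ell$.

If $Z_k\le\theta_k$, then the conditional mean of $Z_{k+1}$ is at most $\theta_{k+1}/6$. The Chernoff bound, applied to $Z_{k+1}/|G|$, shows that $Z_{k+1}>\theta_{k+1}$ has conditional probability at most $2^{-3\ell^4}$. A union bound over $k$ gives (4).

*Step 3: all rectangles.* Choose all $\alpha_i$ and $\beta_j$ independently and uniformly. Call $(i,j)$ *bad* for $Q$ if $|Q\cap M_{\tau_{ij}}|>\theta_\ell$.

Any set of $(\Delta+1)^2$ pairs contains $\Delta+1$ pairs whose first components are all distinct, or $\Delta+1$ pairs whose second components are all distinct. In either case, the corresponding decorations $\tau_{ij}$ are independent and uniform. By (4) and $N\le2^{\ell^4}$, the probability that a given $Q$ has at least $(\Delta+1)^2$ bad pairs is at most
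$$\big(N^2\,\ell\,2^{-3\ell^4}\big)^{\Delta+1}\le4^{-(\Delta+1)}.$$
There are at most $4^\Delta$ rectangles in $U_1\times V_1$. We can therefore fix the decorations so that every rectangle in $S_1$ has fewer than $(\Delta+1)^2$ bad pairs.

*Step 4: staircases.* Let $T=\bigcup_\theta A_\theta\times C_\theta\subseteq S$ be a staircase, and discard all empty rectangles. Write $\operatorname{pr}_h$ for the $h$-th of the $r$ projections. By the definition of $S$, each set $\operatorname{pr}_hA_\theta\times\operatorname{pr}_hC_\theta$ is a rectangle in $S_1$.

Group the indices $\theta$ by the tuple $(\operatorname{pr}_1A_\theta,\dots,\operatorname{pr}_rA_\theta)$. These tuples form a chain of tuples of non-empty subsets of $U_1$, so there are at most $r\Delta$ groups. In each group, pick an index $\theta$ with the largest $C_\theta$. All rectangles of the group then lie in the product $Q_1\times\dots\times Q_r$, where $Q_h=\operatorname{pr}_hA_\theta\times\operatorname{pr}_hC_\theta$. This product meets $M_{ij}$ in exactly $\prod_h|Q_h\cap M_{\tau_{ij}}|$ pairs.

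In total, at most $r^2\Delta$ rectangles $Q_h$ occur. So all but at most $r^2\Delta(\Delta+1)^2$ pairs $(i,j)$ are bad for none of them. For each such pair,
$$|T\cap M_{ij}|\le r\Delta\,\theta_\ell^{\,r}.$$
Since $r\le\ell$, $\Delta=2^{O(\ell^3)}$ and $\theta_\ell=2^{O(\ell^2)}$, both $r^2\Delta(\Delta+1)^2$ and $r\Delta\,\theta_\ell^{\,r}$ are at most $2^{\kappa\ell^3}$ for an absolute constant $\kappa$. ∎
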